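\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\cS}{\mathcal S}

\title{A proof of the Enomoto--Ota conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on $n$ vertices in which any two nonadjacent vertices have degree sum at least $n+k-1$. In 2000, Enomoto and Ota conjectured that $V(G)$ can be partitioned into $k$ paths with arbitrarily prescribed initial vertices and arbitrarily prescribed orders. Coll, Halperin, Magnant and Salehi Nowbandegani used the Regularity Lemma to prove this when $n$ is sufficiently large in terms of $k$. We prove the conjecture for all $n$ and $k$. The proof is elementary and self-contained.
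\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $\sigma_2(G)$ for the minimum of $d(v)+d(v')$ over all pairs of distinct nonadjacent vertices, with $\sigma_2(G)=\infty$ if $G$ is complete. The order $|P|$ of a path $P$ is its number of vertices, and $d(v,P)$ is the number of neighbours of $v$ on $P$. We prove the following statement, conjectured by Enomoto and Ota~\cite{EO}.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $n_1,\dots,n_k$ be positive integers, and let $G$ be a graph of order $n=n_1+\dots+n_k$ with $\sigma_2(G)\ge n+k-1$. Then for any distinct vertices $x_1,\dots,x_k$ there are vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ starts at $x_i$ and $|P_i|=n_i$ for every $i$.
\end{theorem}

\paragraph{Previous results.}
Enomoto and Ota~\cite{EO} verified special cases, with at most three paths or with almost all $n_i$ at most $5$. Kawarabayashi~\cite{Kaw} obtained the conclusion under the stronger hypothesis
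\[
\sigma_2(G)\ge\sum_{i=1}^k\max\{\lfloor 4n_i/3\rfloor,\;n_i+1\}-1 .
\]
For large graphs, Magnant and Martin~\cite{MM} proved a version in which the orders are prescribed up to an error of $\varepsilon n$, and Hall, Magnant and Wang~\cite{HMW} proved a version for short paths that need not cover $G$.

The strongest previous result that we know of is due to Coll, Halperin, Magnant and Salehi Nowbandegani~\cite{CHMS}: the conjecture holds when $n\ge n_0(k)$, where $n_0(k)$ comes from the Regularity Lemma. Later work on linkages and subdivisions with prescribed path lengths, such as \cite{CMS,WW}, also concerns graphs that are large in terms of the number of paths.

\paragraph{What is new.}
Theorem~\ref{thm:main} has no lower bound on $n$, no relation between $n$ and $k$, and no restriction on the $n_i$. It therefore settles the conjecture completely. In particular, it covers the range in which $k$ is linear in $n$.

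The degree bound is known to be sharp. Join $K_k$ completely to the disjoint union of $K_a$ and $K_b$, where $a,b\ge1$ and $a+b=n-k$, and let $x_1,\dots,x_k$ be the vertices of $K_k$. Then $\sigma_2=n+k-2$, and the required paths exist only if $a$ is a sum of some of the numbers $n_i-1$. This fails for the orders $(n-k+1,1,\dots,1)$.

\paragraph{Outline.}
We study near-solutions, in which one path is one vertex too short and one \emph{spare} vertex is uncovered. Two simple moves exchange the spare for another vertex. For a vertex $v$ we consider a parameter $\rho(v)$, which essentially counts the intervals that the neighbours of $v$ form along the paths. Let $\rho^*$ be the largest value of $\rho$ at the last vertex of the short path, over all near-solutions.

The degree condition yields a family of near-solutions, strongly connected under the moves, in which every spare has $\rho>\rho^*$ (Section~\ref{sec:moves}). None of these spares can be adjacent to either of the last two vertices $u,y$ of the short path. After one more extremal choice (Section~\ref{sec:extremal}), a count along each path gives $2d(w)+d(y)+d(u)\le2(n+k-2)$ for a spare $w$, a contradiction (Section~\ref{sec:count}).

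The path reversals we use are the classical ones of Ore~\cite{Ore} and P\'osa~\cite{Posa}. Following one misplaced vertex through a sequence of exchanges is in the spirit of the proof of the Hajnal--Szemer\'edi theorem by Kierstead and Kostochka~\cite{KK}. No external result is needed.

\section{Reduction to near-solutions}

Fix a graph $G$ of order $n$ with $\sigma_2(G)\ge n+k-1$, and fix $x_1,\dots,x_k$. A \emph{system} is a sequence $(P_1,\dots,P_k)$ of vertex-disjoint paths in which $P_i$ starts at $x_i$. Its \emph{type} is $(|P_1|,\dots,|P_k|)$, and its \emph{edges} are the edges of its paths. We always list the vertices of $P_i$ starting from $x_i$, which has \emph{position} $1$.

The words ``adjacent'' and ``neighbour'' refer to $G$, and no vertex is adjacent to itself. Consecutive vertices on a path of a system are called \emph{path-neighbours}.

\begin{lemma}\label{lem:base}
Theorem~\ref{thm:main} holds if at most one $n_i$ exceeds $2$.
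\end{lemma}

\begin{proof}
Consider a system whose set $L$ of uncovered vertices is nonempty, and an index $h$ such that $|P_j|\le2$ for all $j\ne h$. We claim that there is a system in which the $h$th order is larger by one and the other orders are unchanged. The lemma follows by starting with one-vertex paths and applying the claim repeatedly, treating the longest path last.

Suppose that the claim fails. Write $P_h=q_1\dots q_m$ and $y=q_m$, and take $w\in L$. Then $y$ has no neighbour in $L$, so $L$ contributes at most $|L|-1$ to $d(w)+d(y)$.

If $yq_{i-1}$ and $wq_i$ are edges, we can replace $P_h$ by $q_1\dots q_{i-1}\,q_mq_{m-1}\dots q_i\,w$. Hence $\{i:wq_i\in E(G)\}$ and $\{i+1:yq_i\in E(G)\}$ are disjoint subsets of $\{1,\dots,m\}$, and $d(w,P_h)+d(y,P_h)\le|P_h|$.

For $j\ne h$ we have $d(w,P_j)+d(y,P_j)\le|P_j|+1$. Otherwise $P_j=x_jz$ has two vertices, both adjacent to $w$ and $y$, and we can replace $P_j$ by $x_jw$ and append $z$ to $P_h$.

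Summing gives $d(w)+d(y)\le n+k-2$, a contradiction.
\end{proof}

From now on, suppose that Theorem~\ref{thm:main} fails for $G$ and $x_1,\dots,x_k$. Among the vectors $(n_1,\dots,n_k)$ for which it fails, fix one whose largest entry is as large as possible. A system of this type is called a \emph{solution}; thus there is no solution.

\begin{definition}
A \emph{configuration} is a system such that $|P_h|=n_h-1\ge2$ for one index $h$, and $|P_j|=n_j$ for all $j\ne h$. We call $P_h$ its \emph{short path}, the last vertex of $P_h$ its \emph{tip}, and the unique uncovered vertex its \emph{spare}. The index $h$ may depend on the configuration.
\end{definition}

Configurations exist. Indeed, let $n_j$ be a largest entry. By Lemma~\ref{lem:base}, there is an $h\ne j$ with $n_h\ge3$. By the choice of $(n_1,\dots,n_k)$, there is a system whose type is obtained by replacing $n_h,n_j$ with $n_h-1,n_j+1$. Deleting the last vertex of its $j$th path gives a configuration.

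A \emph{slot} for a vertex $v$ in a configuration $C$ is an edge of $C$ both of whose ends are adjacent to $v$. Since there is no solution,
\begin{equation}\label{eq:basic}
\text{the spare is not adjacent to the tip and has no slot on the short path.}
\end{equation}
Define
\begin{align*}
\rho_C(v)&=d(v)-\#\{\text{slots for $v$ in $C$}\},\\
\rho^*&=\max\{\rho_C(y): C\text{ is a configuration and $y$ is its tip}\}.
\end{align*}
We will repeatedly use the following immediate observation.
\begin{itemize}
\item[(M)] If every edge of $C'$ that is not an edge of $C$ has an end that is not adjacent to $v$ (possibly $v$ itself), then $\rho_{C'}(v)\ge\rho_C(v)$.
\end{itemize}

\section{Moving the spare}\label{sec:moves}

Let $C$ be a configuration with spare $w$, and let $p_1\dots p_\ell$ be one of its paths. A \emph{move} is one of the following two operations.
\begin{itemize}
\item \emph{Insertion.} If $p_ip_{i+1}$ is a slot for $w$, insert $w$ between $p_i$ and $p_{i+1}$ and then delete the last vertex $p_\ell$. The new spare is $p_\ell$.
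\item \emph{Swap.} If $1<i<\ell$ and $w$ is adjacent to $p_{i-1}$ and $p_{i+1}$, replace $p_i$ by $w$. The new spare is $p_i$.
\end{itemize}
By \eqref{eq:basic}, an insertion never takes place on the short path. So a move produces a configuration of the same type and with the same tip. Every edge that it creates is incident with the old spare $w$.

The moves define a directed graph on the finite set of all configurations. A \emph{strong family} is a nonempty set $\cS$ of configurations that induces a strongly connected subgraph. It need not be a whole strong component, and it may have just one member. Let $R(\cS)$ be the set of spares of the members of $\cS$.

\begin{lemma}\label{lem:strong}
Let $\cS$ be a strong family and let $R=R(\cS)$.
\begin{enumerate}
\item[(a)] All members have the same type and the same tip $y$. The vertex $y$ is not in $R$ and has no neighbour in $R$.
\item[(b)] Each vertex outside $R$ lies on the same path, at the same position, in all members.
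\item[(c)] If an insertion into the edge $p_ip_{i+1}$ of a path $p_1\dots p_\ell$ takes a member to a member, then $p_{i+1},\dots,p_\ell\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moves preserve the type and the tip, so (a) follows from \eqref{eq:basic}.

Let $v\notin R$. A move between members leaves $v$ on its path and does not decrease its position. Every such move lies on a closed directed walk inside $\cS$, so it cannot increase the position of $v$ either. This proves (b).

The insertion in (c) makes $p_\ell$ the spare and increases the positions of $p_{i+1},\dots,p_{\ell-1}$. So (c) follows from (b).
\end{proof}

\begin{definition}
A \emph{good pair} $(\cS,C)$ consists of a strong family $\cS$ and a member $C\in\cS$ such that
\begin{itemize}
\item[(G1)] for every $D\in\cS$, the spare $r$ of $D$ satisfies $\rho_D(r)>\rho^*$;
\item[(G2)] every move from $C$ leads to a member of $\cS$.
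\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exists}
There is a good pair.
\end{lemma}

\begin{proof}
Choose a configuration $C_0$ whose tip $y$ satisfies $\rho_{C_0}(y)=\rho^*$. Let $\cS$ be a strong component of the digraph of moves that is reachable from $C_0$ and that no move leaves. Then (G2) holds for every $C\in\cS$, and it remains to prove (G1).

Let $R=R(\cS)$, and let $D\in\cS$ have spare $r$. Along a sequence of moves from $C_0$ to $D$ the tip is always $y$. Each new edge is incident with the current spare, which is not adjacent to $y$. Hence, by (M),
\begin{equation}\label{eq:one}
\rho_D(y)\ge\rho^*.
\end{equation}

The \emph{tail} of a path of $D$ is its longest final segment contained in $R$, possibly empty. The short path has an empty tail, since $y\notin R$. Let $\tau$ be the total number of vertices in tails. Every slot for $r$ gives an insertion that stays in $\cS$, so by Lemma~\ref{lem:strong}(c) the later end of the slot lies in a tail. Distinct slots have distinct later ends. Therefore
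\begin{equation}\label{eq:two}
\rho_D(r)\ge d(r)-\tau.
\end{equation}

All neighbours of $y$ lie on the paths of $D$. Divide them into \emph{runs}, that is, maximal segments of these paths consisting of neighbours of $y$. A run with $s$ vertices contains exactly $s-1$ slots for $y$, so the number of runs is $\rho_D(y)$.

At most $k-1$ runs end at the last vertex of a path, because the short path ends at $y$. Every other run that is the last run of a path other than the short path is also the only such run on that path. In all, let us set aside the last run, if there is one, of each of the $k-1$ paths other than the short path. Each remaining run is immediately followed by a non-neighbour of $y$. This vertex is not in a tail, since it lies on the short path or precedes another run, and tails contain no neighbour of $y$. The paths contain exactly $n-1-d(y)$ non-neighbours of $y$, counting $y$ itself, and $\tau$ of them are in tails. Thus
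\begin{equation}\label{eq:three}
\rho_D(y)\le(k-1)+\bigl(n-1-d(y)-\tau\bigr).
\end{equation}

Finally, $r$ and $y$ are distinct and nonadjacent, so $d(r)\ge n+k-1-d(y)$. Combining this with \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} gives
\[
\rho_D(r)\ge n+k-1-d(y)-\tau\ge\rho_D(y)+1>\rho^*. \qedhere
\]
\end{proof}

\section{An extremal good pair}\label{sec:extremal}

For a configuration $C$, let $\Phi(C)$ be the sum, over its $k$ paths, of the position of the last neighbour of the spare on that path. A path containing no neighbour of the spare contributes $0$.

For the rest of the proof, fix a good pair $(\cS,C)$ with $\Phi(C)$ as small as possible. Write $C=(P_1,\dots,P_k)$ and $R=R(\cS)$. Let $w$ be the spare of $C$, let $P_h$ be its short path, let $y$ be its tip, and let $u$ be the predecessor of $y$ on $P_h$. The vertex $u$ exists because $|P_h|\ge2$; it may equal $x_h$.

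\begin{lemma}\label{lem:uy}
\leavevmode
\begin{enumerate}
\item[(a)] Neither $y$ nor $u$ belongs to $R$ or has a neighbour in $R$. In particular, neither is adjacent to $w$.
\item[(b)] There is no configuration with tip $w$ in which every edge that is not an edge of $C$ is incident with $w$, $y$ or $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$, part (a) is Lemma~\ref{lem:strong}(a). Since $u$ is adjacent to $y$, we have $u\notin R$. By Lemma~\ref{lem:strong}(b), $u$ is the predecessor of $y$ in every member of $\cS$.

Suppose that $u$ is adjacent to the spare $r$ of some $D\in\cS$. Replacing $y$ by $r$ in $D$ gives a configuration $D'$ with tip $r$, whose only new edge is $ur$. By (M) and (G1), $\rho_{D'}(r)\ge\rho_D(r)>\rho^*$. This contradicts the definition of $\rho^*$ and proves (a).

Similarly, by (a), (M) and (G1), a configuration $C'$ as in (b) would satisfy $\rho_{C'}(w)\ge\rho_C(w)>\rho^*$, which is impossible for its tip.
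\end{proof}

The next lemma is the only place where the minimality of $\Phi(C)$ is used.

\begin{lemma}\label{lem:shorten}
Let $j\ne h$ and $P_j=p_1\dots p_\ell$. Suppose that $p_a$ and $p_c$ are neighbours of $w$, that $c-a\ge4$, and that none of $p_{a+1},\dots,p_{c-1}$ is adjacent to $w$ or belongs to $R$. Let $a\le i\le c-3$. If $u$ is adjacent to $p_{i+1}$ or $p_{i+2}$, then $y$ is not adjacent to both $p_i$ and $p_{i+3}$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $\{p_{i+1},p_{i+2}\}=\{b,b'\}$ with $b$ adjacent to $u$. The vertices $p_i,p_{i+3}$ are not in $R$, because they are adjacent to $y$. So none of
\[
p_i,\ p_{i+1},\ p_{i+2},\ p_{i+3},\ u,\ y
\]
is in $R$, and these vertices occupy the same places in all members of $\cS$.

For $D\in\cS$, define $D'$ by making two changes:
\begin{itemize}
\item on the $j$th path, replace $p_ip_{i+1}p_{i+2}p_{i+3}$ by $p_i\,y\,p_{i+3}$;
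\item on the $h$th path, replace the final segment $uy$ by $u\,b\,b'$.
\end{itemize}
The $h$th path now has order $n_h$ and the $j$th has order $n_j-1\ge4$. So $D'$ is a configuration with the same spare as $D$, and its short path is the $j$th. The new edges are $p_iy$, $yp_{i+3}$ and $ub$. Every new edge and every deleted edge has both ends outside $R$. We show that $\cS'=\{D':D\in\cS\}$ and $C'$ form a good pair.

\smallskip\noindent\emph{$\cS'$ is a strong family.}
Consider a move from $D$ to $E$, where $D,E\in\cS$. We check that the same operation takes $D'$ to $E'$.

If it is a swap, the vertex removed is in $R$. This vertex has the same two path-neighbours in $D'$ as in $D$, so the same swap takes $D'$ to $E'$.

If it is an insertion, it is not on the $h$th path, by \eqref{eq:basic}. The slot used has an end in $R$ by Lemma~\ref{lem:strong}(c), so it is still an edge of the same path in $D'$. By \eqref{eq:basic} applied to $D'$, this is not the $j$th path either. The path concerned is therefore identical in $D$ and $D'$, and the same insertion takes $D'$ to $E'$.

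\smallskip\noindent\emph{Condition} (G1).
Every new edge is incident with $y$ or $u$, and these have no neighbour in $R$. So (G1) for $\cS'$ follows from (M) and (G1) for $\cS$.

\smallskip\noindent\emph{Condition} (G2).
No new edge is a slot for $w$, so an insertion available in $C'$ is also available in $C$. Now consider a swap in $C'$, removing a vertex $v$. Both path-neighbours of $v$ in $C'$ are adjacent to $w$. This rules out every end of a new edge:
\begin{itemize}
\item $p_i$ and $p_{i+3}$ have the path-neighbour $y$, which is not adjacent to $w$;
\item $u$ and $b$ are path-neighbours of each other, and neither is adjacent to $w$;
\item the path-neighbours $p_i,p_{i+3}$ of $y$ are not both adjacent to $w$, since $c-a\ge4$.
\end{itemize}
Hence $v$ has the same two path-neighbours in $C$, and the swap is available in $C$.

Thus each move from $C'$ is an operation that is also a move from $C$. By (G2) it takes $C$ to some $E\in\cS$, and as shown above it takes $C'$ to $E'\in\cS'$.

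\smallskip
So $(\cS',C')$ is a good pair. The last neighbour of $w$ on $P_j$ has position at least $c\ge i+3$, and its position in $C'$ is smaller by one. The contribution of the $h$th path to $\Phi$ is unchanged, since none of $y,b,b'$ is adjacent to $w$. Hence $\Phi(C')=\Phi(C)-1$, a contradiction.
\end{proof}

\section{Counting along the paths}\label{sec:count}

A \emph{miss} at a vertex $p$ is a pair $(v,p)$ such that $v\in\{y,u\}$ and $v$ is not adjacent to $p$. In particular, $(y,y)$ and $(u,u)$ are misses. By Lemma~\ref{lem:uy}(a), there are two misses at every vertex of $R$. The number of misses on a path $P$ is
\[
\mu(P)=2|P|-d(y,P)-d(u,P).
\]

\begin{lemma}\label{lem:short}
We have $\mu(P_h)\ge2d(w,P_h)$.
\end{lemma}

\begin{proof}
Write $P_h=q_1\dots q_m$, so that $u=q_{m-1}$ and $y=q_m$. Let $q_i$ be a neighbour of $w$ with $i\ge2$. Then $i\le m-2$. If $y$ were adjacent to $q_{i-1}$, replacing $P_h$ by
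\[
q_1\dots q_{i-1}\,q_mq_{m-1}\dots q_i\,w
\]
would give a solution. If $u$ were adjacent to $q_{i-1}$, replacing $P_h$ by
\[
q_1\dots q_{i-1}\,q_{m-1}q_{m-2}\dots q_i\,w
\]
would give a configuration with tip $w$ and spare $y$, contrary to Lemma~\ref{lem:uy}(b). So there are two misses at $q_{i-1}$. The two further misses $(y,y)$ and $(u,u)$ account for the possible neighbour $q_1$ of $w$.
\end{proof}

\begin{lemma}\label{lem:other}
For every $j\ne h$ we have $\mu(P_j)\ge2d(w,P_j)-2$.
\end{lemma}

\begin{proof}
Write $P_j=p_1\dots p_\ell$. Let $W,Y,U\subseteq\{1,\dots,\ell\}$ be the sets of positions of the neighbours of $w,y,u$ on $P_j$, respectively. We may assume that $|W|\ge2$. A \emph{gap} is a pair $(a,c)$ of consecutive elements $a<c$ of $W$, and its \emph{length} is $c-a$. There are $|W|-1$ gaps. It suffices to assign two misses on $P_j$ to each gap, using no miss twice.

The \emph{core} of a gap $(a,c)$ is $\{a+1,\dots,c-1\}$ if $c-a\ge2$, and is $\{c\}$ if $c-a=1$. The cores are pairwise disjoint. A gap is \emph{rich} if there are at least two misses in total at the positions in its core, and \emph{poor} otherwise. To each rich gap we assign two misses from its core.

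A gap whose core contains the position of a vertex of $R$ is rich. If $(a,c)$ has length $2$, then $w$ can be swapped with $p_{a+1}$, so $p_{a+1}\in R$ by (G2) and the gap is rich. If $(a,c)$ has length $1$, then $p_c,\dots,p_\ell\in R$ by (G2) and Lemma~\ref{lem:strong}(c), so this gap and all later gaps are rich. Consequently:
\begin{quote}
Every poor gap $(a,c)$ has length at least $3$, and no miss at a position in $[a,c]$ has been assigned to a rich gap.
\end{quote}

We need two more facts about a poor gap $(a,c)$. Of any two positions in its core, at least one is in $U$. So Lemma~\ref{lem:shorten} gives the first fact:
\begin{equation}\label{eq:A}
\text{if $c-a\ge4$, then }\{a,a+3\}\not\subseteq Y\text{ and }\{a+1,a+4\}\not\subseteq Y.
\end{equation}

Since $u$ is adjacent to $p_{a+1}$ or $p_{a+2}$, we can replace the last vertex $y$ of $P_h$ by these two vertices, in a suitable order. This gives a path $Q_a$ of order $n_h$ starting at $x_h$. As there is no solution, no path starting at $p_1$ has vertex set
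\[
X_a=\bigl(V(P_j)\setminus\{p_{a+1},p_{a+2}\}\bigr)\cup\{w,y\}.
\]
This implies the second fact:
\begin{equation}\label{eq:B}
\text{if $a+3\in Y$, then $\ell\notin W$, and $e+1\notin Y$ for all $e\in W\setminus\{a\}$.}
\end{equation}
Indeed, suppose that $a+3\in Y$ and that $e\in W\setminus\{a\}$ satisfies $e+1\in Y$ or $e=\ell$. Either $e<a$ or $e\ge a+3$. Accordingly, one of the following is a path with vertex set $X_a$:
\begin{align*}
&p_1\dots p_e\;w\;p_ap_{a-1}\dots p_{e+1}\;y\;p_{a+3}\dots p_\ell &&(e<a),\\
&p_1\dots p_a\;w\;p_ep_{e-1}\dots p_{a+3}\;y\;p_{e+1}\dots p_\ell &&(e\ge a+3).
\end{align*}
Here the second path ends at $y$ if $e=\ell$. This contradiction proves \eqref{eq:B}.

We now assign misses to the poor gaps. We may assume that there is at least one.

\medskip\noindent\textbf{Case 1: every poor gap has length at least $4$.}

If $(a,c)$ is the only poor gap, then \eqref{eq:A} supplies two misses in $[a,c]$. So assume that there are at least two poor gaps.

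Suppose first that $a+3\notin Y$ for every poor gap $(a,c)$. Assign to it the miss of $y$ at position $a+3$, and a miss of $y$ at position $a+1$ or $a+4$, which exists by \eqref{eq:A}. These positions lie in $[a+1,c]$, and these intervals are disjoint for different gaps.

Otherwise some poor gap $(a_0,c_0)$ has $a_0+3\in Y$. By \eqref{eq:B}, every other poor gap $(a,c)$ has $a+1\notin Y$. Such a gap has $a+3\in Y$, since it is poor and both $a+1$ and $a+3$ are in its core. Applying \eqref{eq:B} to it shows that $a_0+1\notin Y$ as well. So $a+1\notin Y$ for every poor gap $(a,c)$. Assign to it the miss of $y$ at position $a+1$, and a miss of $y$ at position $a$ or $a+3$, which exists by \eqref{eq:A}. These positions lie in $[a,c-1]$, and these intervals are again disjoint for different gaps.

\medskip\noindent\textbf{Case 2: some poor gap $(a,c)$ has length $3$.}

Fix this gap. The path $p_1\dots p_a\,w\,p_c\dots p_\ell$ has vertex set $X_a\setminus\{y\}$, so $y$ can be neither appended to it nor inserted into it. Therefore
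\begin{equation}\label{eq:C}
\ell\notin Y,\qquad\text{and}\qquad\{i,i+1\}\subseteq Y\ \text{ only if }\ a\le i<c.
\end{equation}

Give each poor gap $(a',c')$, including $(a,c)$, two \emph{flags}: the ordered pairs $\langle a',a'+1\rangle$ and $\langle c',c'-1\rangle$. In a flag $\langle e,f\rangle$ we have $e\in W$ and $f\notin W$. Since poor gaps have length at least $3$, distinct flags have distinct second entries. We will assign one miss to each flag $\langle e,f\rangle$.

If $f\notin Y$, assign to it the miss $(y,p_f)$. If $f\in Y$ and $e\notin Y$, assign to it a miss at $p_e$. Two flags require a miss at the same vertex $p_e$ only if $e-1,e+1\in Y$. In that event $e\notin U$: otherwise we would obtain a solution by replacing $p_e$ with $y$ on $P_j$, and replacing the final segment $uy$ of $P_h$ with $u\,p_e\,w$. So there are two misses at $p_e$, one for each flag.

The flags still without a miss are those with $e,f\in Y$. Call them \emph{unpaid}. By \eqref{eq:C}, only $\langle a,a+1\rangle$ and $\langle c,c-1\rangle$ can be unpaid. We may assume that at least one of them is.

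We claim that $\ell\notin W$. If $\langle c,c-1\rangle$ is unpaid, then $a+3=c\in Y$, and the claim follows from \eqref{eq:B}. If $\langle a,a+1\rangle$ is unpaid and $\ell\in W$, then appending $p_{a+1}$ to $P_h$ and replacing $P_j$ by
\[
p_1\dots p_a\;w\;p_\ell p_{\ell-1}\dots p_{a+2}
\]
gives a solution. This proves the claim.

Let $z=\max W$, so that $c\le z<\ell$. No miss at a position greater than $z$ has been assigned so far. By \eqref{eq:C}, $(y,p_\ell)$ is such a miss. If only one flag is unpaid, assign this miss to it.

If both flags are unpaid, then $a,c\in Y$. Suppose that $z=\ell-1$. Replace $P_h$ by $Q_a$, and replace $P_j$ by the path
\[
p_1\dots p_a\;y\;p_c\dots p_{\ell-1}\;w
\]
of order $\ell-1$. This gives a configuration with tip $w$ and spare $p_\ell$, contrary to Lemma~\ref{lem:uy}(b). Hence $z+1<\ell$. By \eqref{eq:B} we have $z+1\notin Y$. We assign the distinct misses $(y,p_{z+1})$ and $(y,p_\ell)$ to the two unpaid flags.

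\medskip
In both cases every gap has received two misses, and no miss has been used twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:uy}(a), the spare $w$ is adjacent to neither $y$ nor $u$. So the degree condition applies to the pairs $w,y$ and $w,u$. Moreover, all neighbours of these three vertices lie on $P_1,\dots,P_k$, which together have $n-1$ vertices. By Lemmas~\ref{lem:short} and~\ref{lem:other},
\begin{align*}
2(n+k-1)&\le2d(w)+d(y)+d(u)\\
&=\sum_{i=1}^k\bigl(2|P_i|+2d(w,P_i)-\mu(P_i)\bigr)\\
&\le2(n-1)+2(k-1)=2(n+k-2).
\end{align*}
This contradiction proves the theorem.
\end{proof}

\end{document}
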